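\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\bigo}{\mathcal{O}}

\title{Tight bounds for balanced connected partitions of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A districting plan is a partition of a graph into $k$ connected parts, each with a population between $L$ and $U$. Finding, counting and sampling plans in planar graphs is the basic computational problem of political redistricting. It has been known to be NP-hard since 1985, but its exact complexity has remained open: for $n$ vertices of unit population and arbitrary $k$, the best known exact algorithms take $2^{\bigo(\sqrt{n}\log n)}$ time. We show that the right exponent is $\sqrt{n\log n}$. More generally, plans can be counted, optimized and uniformly sampled in $2^{\bigo(\sqrt{n\log U})}$ time, and under the Exponential Time Hypothesis even their existence cannot be decided in $2^{o(\sqrt{n\log U})}$ time.
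\end{abstract}

\section{Introduction}

Let $G$ be a graph on $n$ vertices in which every vertex $v$ has a positive integer population $p(v)$. Given $k$, $L$ and $U\ge 2$, a \emph{plan} is a partition of the vertices into $k$ \emph{districts}, each inducing a connected subgraph and having total population in $[L,U]$. An edge is \emph{cut} if it joins different districts. The first goal is to decide whether a plan exists. In redistricting, where $G$ is planar, one also wants a plan whose cut edges have minimum cost, or a uniformly random plan against which a proposed one can be compared. Dyer and Frieze~\cite{DF} proved that existence is NP-complete for planar graphs with unit populations and $L=U$. Najt, DeFord and Solomon~\cite{NDS} showed that uniform sampling is hard already for two districts.

Small separators make subexponential time possible. Ito, Zhou and Nishizeki~\cite{IZN} solved the existence problem in $(wU)^{\bigo(w)}n^{\bigo(1)}$ time on graphs of treewidth $w$, which is $2^{\bigo(\sqrt n\log (nU))}$ for planar graphs. The planar algorithms of Cohen-Addad, Klein and Marx~\cite{CKM} optimize and sample in $2^{\bigo(\sqrt n+k\log U)}$ time, which is better when there are few districts. They also proved W[1]-hardness with respect to $k$ and the width together. More recently, Cai, Kruse, Mayer and Szabo~\cite{CKMS} sampled connected partitions of bounded-degree planar graphs in $2^{\bigo(\sqrt n\log n)}$ time, with population constraints at an additional cost. Frieze and Pegden~\cite{FP} gave a subexponential approximate sampler for districts of bounded size. For unrestricted $k$ and unit populations, we know of no bound better than $2^{\bigo(\sqrt n\log n)}$. By analogy with most NP-hard planar problems, one might expect the truth to be $2^{\Theta(\sqrt n)}$.

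We show that neither of these is the answer. Plans in any planar graph can be counted, optimized and sampled in $2^{\bigo(\sqrt{n\log U})}$ time (Theorem~\ref{thm:upper}). Under the Exponential Time Hypothesis (ETH) this is optimal, wherever $\log U$ lies between a constant and $n$ (Theorem~\ref{thm:lower}). In particular, partitioning a planar graph into connected parts of equal size has complexity $2^{\Theta(\sqrt{n\log n})}$. The lower bound holds for bounded degree, and also when districts may deviate from the average population by a fixed tolerance of up to 20\%. The algorithm uses separators that depend on the plan being counted. We describe this idea after recalling the usual approach.

\section{Previous algorithm}

The standard approach is dynamic programming over separators with $\bigo(\sqrt n)$ vertices~\cite{LT}. For each separator it records how the partial districts on one side connect the separator vertices, and what population each of them has collected. Planarity compresses the first kind of information to $\bigo(\sqrt n)$ bits~\cite{DPBF}. The second kind is the bottleneck, since $\Theta(\sqrt n)$ districts may cross the separator and each contributes $\log U$ bits.

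Now fix a plan and a spanning tree of every district, and write at every vertex the population of its subtree. These numbers are far from independent. Consider a connected fragment of a tree with about $\log U$ vertices and $\bigo(1)$ tree edges leaving it. In a graph of bounded degree, its shape and all its numbers can be described with $\bigo(\log U)$ bits, no more than a single vertex needs. If all vertices could be grouped into such fragments, contracting them would leave a planar graph on $n/\log U$ vertices. Its separators would take only $\sqrt{n/\log U}\cdot\log U$ bits. A similar balance appears in Zbarsky's algorithm for counting self-avoiding walks~\cite{Z}.

The fragments depend on the unknown plan. Marx and Pilipczuk~\cite{MP} showed how to search for separators of an unknown family of disjoint connected sets, but two difficulties remain. First, every plan must be counted exactly once. As in the work of Marx and Miltzow~\cite{MM} and Nederlof~\cite{N}, we make the separators canonical, starting from Baker's layering~\cite{B}. Second, when $U$ is small we cannot afford $\log n$ bits for the position of a fragment or the name of a district. We therefore describe every fragment relative to its neighbors.

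\section{Improved algorithm}

Districts will receive short names through the following bound on weak coloring numbers. Its proof constructs the order in polynomial time, by repeatedly deleting shortest paths from a triangulation.

\begin{theorem}[see~\cite{HOQRS}]
\label{thm:wcol}
For every planar graph and every $r$, there is a linear order of the vertices with the following property. For every $v$, at most $\binom{r+2}{2}(2r+1)$ vertices $u$ are the smallest vertex of some $u$--$v$ path of length at most $r$.
\end{theorem}

We separate the counting from the meaning of the fragments. Let $H$ be a graph, whose vertices we call nodes. A \emph{tile} $\tau$ has a nonempty connected set of nodes $V(\tau)$, an integer \emph{cost} $c(\tau)$ and a \emph{weight}. Different tiles may have the same nodes. Disjoint tiles are \emph{adjacent} if an edge joins them, and we are given a symmetric \emph{compatibility} relation. A \emph{tiling} is a set of tiles that partition the nodes, in which adjacent tiles are compatible. Weights come from a commutative semiring whose operations take unit time, and the weight of a collection is the product of the weights of its members. Our main technical lemma is the following.

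\begin{lemma}
\label{lem:tilings}
Fix a constant $\gamma$. Let $H$ be a connected planar graph with $N\ge2$ nodes and maximum degree at most $3$, and let $t\le N$. Suppose that $|V(\tau)|\le c(\tau)\le t$ for every tile, that every node lies in at most $\gamma^c$ tiles of cost $c$ for every $c$, and that every tiling has total cost at most $2N$. Then the total weight of all tilings can be computed in $2^{\bigo(\sqrt{Nt})}$ time.
\end{lemma}

Before proving it, we show that a planar constraint problem is easy if the label of each node determines a labeled path to a root. The proof adapts the classical decomposition along fundamental cycles~\cite{LT} to a spanning tree that is not known in advance.

\begin{lemma}
\label{lem:trails}
Let $H$ be a planar graph with a root $\rho$. Every node $v$ has a set $D_v$ of weighted labels, with $|D_\rho|=1$, and every edge has a constraint on the labels of its ends. Suppose that every label $a$ of a node $v\ne\rho$ points to a label $b$ of a neighbor $u$, and that the constraint on $uv$ forces $u$ to take $b$ whenever $v$ takes $a$. Suppose also that following the pointers from any label traces a simple path to $\rho$, called its trail. Then the total weight of the labelings satisfying all constraints can be computed in time polynomial in $|V(H)|+\sum_v|D_v|$.
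\end{lemma}

\begin{proof}
Draw $H$ with $\rho$ on the outer face and enclose it in a triangle on three new nodes. Join one of them, $\rho^*$, to $\rho$, and add edges to obtain a simple triangulation. Each new node has one label, of weight $1$, and the new edges are unconstrained. Let the labels of $\rho$ and of the other two new nodes point to $\rho^*$, so that all trails end there.

A \emph{state} is an edge $uv$ with labels of $u$ and $v$ whose trails avoid $uv$ and agree on all common nodes. These trails coincide from their first common node onwards. Hence they close a cycle $C$ with $uv$, and they label its nodes. The common part does not return to $C$ and ends on the outer face, so it does not enter the interior of $C$. The \emph{value} of the state is the total weight of the labelings of the nodes strictly inside $C$ that satisfy the constraints on all edges strictly inside $C$. There are polynomially many states, and the answer is the value of the outer edge opposite to $\rho^*$.

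Let $f=uvx$ be the face inside $C$ incident to $uv$. If $x$ lies on $C$, its label is known, and we let $P$ be the one-node path $x$. Otherwise we try every label of $x$ and let $P$ be its trail up to the first node on $C$. We discard the label if the trail disagrees with the state at that node. By the pointer constraints, every counted labeling that gives $x$ this label agrees with the trail on $P$. Now $T=(C-uv)\cup P$ is a tree whose leaves are among $u,v,x$. Each edge $g\in\{ux,vx\}$ not in $T$ defines a state, with a cycle $C_g\subseteq T+g$.

The cycle $C_g$ lies in the closed disc bounded by $C$ and avoids $uv$, so it does not enclose $f$. The boundary of $f$ is the sum modulo $2$ of $C$ and the cycles $C_g$. Therefore every face inside $C$ other than $f$ is enclosed by exactly one $C_g$. No part of $T$ lies strictly inside $C_g$: since $T\cap C_g$ is a path, such a part would contain a leaf of $T$, but the leaves lie on $f$.

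Thus the nodes and edges strictly inside $C$ split into those of $P\cup\{ux,vx\}$ that are not on $C$, and those strictly inside each $C_g$. We check the constraints on the former edges, and multiply the weights of the former nodes by the values of the new states. Summing over the choices for $x$ gives the value of the state. The new cycles enclose fewer faces than $C$, so this recurrence is well founded.
\end{proof}

We will use this lemma in a different form. An \emph{arc} is an ordered pair (tail, head) of adjacent nodes. Consider a planar graph with a root $\rho$ and a family of \emph{pieces}. Like tiles, they have connected node sets, weights and a compatibility relation. No piece contains $\rho$, and every piece has an \emph{entry arc} with its head inside the piece and its tail outside. A \emph{chain} is a sequence of disjoint pieces in which the entry arc of the first piece starts at $\rho$. Each further piece must be compatible with the previous one, and its entry arc must start there. A partition of the nodes other than $\rho$ into pieces is \emph{rooted} if adjacent pieces are compatible and each piece ends a chain formed by pieces of the partition.

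\begin{lemma}
\label{lem:pieces}
The total weight of the rooted partitions can be computed in time polynomial in the numbers of nodes, pieces and chains.
\end{lemma}

\begin{proof}
List the chains by depth-first search. In every piece fix a spanning tree rooted at the head of the entry arc. The labels of a node $v\ne\rho$ are the chains whose last piece contains $v$. If $v$ is not the root of that piece, the label has weight $1$ and points to the same chain at the parent of $v$. Otherwise it has the weight of the piece and points along the entry arc, to the chain without its last piece or to $\rho$. Trails are simple because the pieces of a chain are disjoint.

Besides the pointer constraints, we impose the following on every edge not incident to $\rho$. If the last piece in the label of one end contains the other end, the two labels must be equal. Otherwise the two last pieces must be compatible. Since pieces are connected, all nodes of a piece that is used carry the same label. Hence the valid labelings are in weight-preserving bijection with the rooted partitions, and Lemma~\ref{lem:trails} applies.
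\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tilings}]
We first make the faces small, using the subdivided cycles of Gawrychowski and Uzna\'nski~\cite{GU}. Inside a face with boundary walk $v_1,\dots,v_s$, where $s>4$, draw a new cycle $u_1,\dots,u_{\lceil s/2\rceil}$, join each $v_i$ to $u_{\lceil i/2\rceil}$, and repeat inside the new cycle. This adds at most $2s$ nodes to the face, hence at most $6N$ in total. Each new node gets one single-node tile, of cost $1$ and weight $1$, compatible with all tiles. The total weight of the tilings is unchanged. From now on, degrees are at most $6$, faces have length at most $4$, and tilings cost at most $8N$.

\paragraph{Depths.}
Fix a node $\rho$ and a linear order of the arcs. A \emph{marked tile} is a tile $\tau$ with a \emph{depth} $d(\tau)$ and an entry arc. If $\tau$ contains $\rho$, its depth is $0$ and it has no entry arc. Otherwise $1\le d(\tau)\le8N$, and the entry arc goes from outside $\tau$ into $\tau$. Write $d^+(\tau)=d(\tau)+c(\tau)$. Two adjacent marked tiles are compatible if the underlying tiles are, and every arc $e$ from one of them, $\sigma$, to the other, $\tau$, satisfies the following:
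\begin{itemize}
\item $d(\tau)\le d^+(\sigma)$, with equality if $e$ is the entry arc of $\tau$;
\item if $d(\tau)=d^+(\sigma)$, then $e$ does not precede the entry arc of $\tau$.
\end{itemize}
The tile in which the entry arc of $\tau$ starts is the \emph{parent} of $\tau$.

Every tiling has exactly one compatible marking. To see this, consider sequences of adjacent tiles leading from the tile of $\rho$ to $\tau$, and let $d^*(\tau)$ be the least total cost of such a sequence, not counting $\tau$. The inequalities give $d\le d^*$. Following parents decreases the depth until the tile of $\rho$ is reached, which gives $d\ge d^*$. The entry arc must then be the first arc attaining equality, and these choices do satisfy the conditions. So it suffices to count marked tilings.

\paragraph{Thresholds.}
Let $h=2^\ell$ be the least power of two with $h\ge\sqrt{Nt}$, and note that $h\ge t$. A marked tile $\tau$ \emph{spans} the integers in $[d(\tau),d^+(\tau))$. For a marked tiling, a residue $0\le i<h$ and $0\le j\le\ell$, let $n_j(i)$ be the number of pairs $(\tau,\theta)$ such that $\tau$ spans $\theta$ and $\theta\equiv i\pmod{2^j}$. Call $i$ \emph{selected} if $2n_j(i)\le n_{j-1}(i)$ for all $j=1,\dots,\ell$, with strict inequality whenever bit $j-1$ of $i$ is $1$. These conditions determine the bits of $i$ one by one, starting from the least significant, so exactly one residue is selected. It satisfies $n_\ell(i)\le 8N/h$. Hence the tiles spanning an integer congruent to it modulo $h$ have total cost at most $8Nt/h\le8h$.

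For each $i$ in turn, we compute the total weight of the tilings that select $i$. Multiply the weight of each marked tile by $\prod_j z_j^{m_j}$, where $z_0,\dots,z_\ell$ are formal variables and $m_j$ is the contribution of the tile to $n_j(i)$. We drop monomials of degree above $8N$ in any variable, so an operation on polynomials takes $2^{\bigo(\log^2N)}$ time. The monomial of a tiling tells us whether it selects $i$. It therefore suffices to compute the total weight of any family of marked tilings that includes all those selecting $i$.

The \emph{thresholds} are $0,i+h,i+2h,\dots$. The gap between consecutive thresholds is at least $h$ and less than $2h$. Given a marked tiling and a threshold $\theta$, call a tile \emph{deep} if $d^+(\tau)>\theta$. The connected components of the union of the deep tiles are the \emph{$\theta$-regions}. The \emph{ring} of a region is the set of its tiles that span $\theta$. We compute the total weight of the marked tilings in which every ring has cost at most $8h$. As shown above, they include all tilings selecting $i$.

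\paragraph{Caps.}
For a threshold $\theta>0$, a \emph{$\theta$-cap} is a pair $(R,S)$ with the following properties:
\begin{itemize}
\item $R$ is a connected set of nodes with a connected complement, and $\rho\notin R$;
\item $S$ is a set of disjoint marked tiles inside $R$, of total cost at most $8h$, each spanning $\theta$ and having an entry arc that starts outside $R$;
\item every node of $R$ with a neighbor outside $R$ lies in a tile of $S$.
\end{itemize}
A $0$-cap is a pair $(V(H),\{\tau\})$, where $\tau$ is a marked tile containing $\rho$.

We can list all caps in $2^{\bigo(h)}$ time. For $\theta>0$, at most $48h$ edges leave $R$. Both sides of this cut are connected, so it is a simple cycle in the dual graph, whose degrees are at most $4$. This leaves $N\cdot2^{\bigo(h)}$ choices for $R$. We then build $S$ by repeatedly choosing a marked tile for the first uncovered node of $R$ that has a neighbor outside. A tile of cost $c$ can be chosen in at most $\gamma^c$ ways, its depth in $c$ ways, and its entry arc in $6c$ ways. There are at most $2^{8h}$ sequences of costs, so $S$ has $2^{\bigo(h)}$ choices.

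A \emph{filling} of a $\theta$-cap $(R,S)$ is a marked tiling of $H[R]$ that contains $S$ and whose other tiles have depth greater than $\theta$. We also require that its rings at all later thresholds have cost at most $8h$. Let $F(\theta,R,S)$ be the total weight of the fillings. The quantity we need is the sum of $F$ over the $0$-caps.

\paragraph{Recursion.}
We compute $F$ in decreasing order of thresholds; there are no caps beyond $8N+t$. Fix a $\theta$-cap $(R,S)$ and let $\theta'$ be the next threshold. In the rest of the proof, ``deep'' refers to $\theta'$. Since $\theta'-\theta\ge t$, no tile of $S$ is deep. In a filling, a tile outside $S$ has no neighbor outside $R$, and following parents from it leads to $S$.

We claim that every $\theta'$-region $R'$ of a filling, together with its ring $S'$, is a $\theta'$-cap. If a tile $\tau$ of $R'$ is adjacent to a tile $\sigma$ outside $R'$, then $d(\tau)\le d^+(\sigma)\le\theta'$, so $\tau\in S'$. Conversely, the parent $\sigma$ of a tile $\tau\in S'$ has $d^+(\sigma)=d(\tau)\le\theta'$, so it lies outside $R'$. The tiles that are not deep, together with $V(H)\setminus R$, form a connected set containing $\rho$. Indeed, following parents from such a tile passes only through such tiles. It ends in $S$, whose tiles are adjacent to the connected set $V(H)\setminus R$ or, for $\theta=0$, consist of the tile of $\rho$. Every other $\theta'$-region is adjacent to this connected set, so the complement of $R'$ is connected. This proves the claim.

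Contract $V(H)\setminus R$ to a root. If $\theta=0$, instead attach a new root to $\rho$ and let the tile of $S$ be entered from it. The resulting graph is planar. We use the following pieces, writing $V(S)$ for the nodes covered by $S$:
\begin{itemize}
\item the tiles of $S$;
\item the marked tiles inside $R\setminus V(S)$ with $\theta<d(\tau)$ and $d^+(\tau)\le\theta'$;
\item the $\theta'$-caps $(R',S')$ with $R'\subseteq R\setminus V(S)$. Such a piece has node set $R'$, weight $F(\theta',R',S')$, and the entry arc of one fixed tile of $S'$.
\end{itemize}
Two tiles are compatible as before. A tile is compatible with a cap $(R',S')$ if it is compatible with every adjacent tile of $S'$. Two caps are never compatible, so they cannot be adjacent in a partition.

By the claim, a filling gives a rooted partition together with a filling of each of its caps. Conversely, take a rooted partition and fill its caps. The tiles inside the caps are deep, and their depth is greater than $\theta'-t\ge\theta$. The other tiles are not deep, and no two caps are adjacent. We thus obtain a filling of $(R,S)$ whose $\theta'$-regions and rings are exactly the given caps. These two constructions are mutually inverse, so $F(\theta,R,S)$ is the total weight of the rooted partitions.

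It remains to count the chains. A chain starts in $S$. A cap can only be its last piece, because a tile whose parent is deep is itself deep. Each tile after the first has depth equal to $d^+$ of its predecessor. Hence the tiles of a chain have total cost at most $\theta'-\theta+t\le3h$. Given a tile $\sigma$, a next tile of cost $c$ can be chosen in at most $6c(\sigma)\gamma^c$ ways, since its depth is forced. So there are $2^{\bigo(h)}$ sequences of tiles, each followed by at most one of the $2^{\bigo(h)}$ caps. Lemma~\ref{lem:pieces} computes $F(\theta,R,S)$ with $2^{\bigo(h)}$ operations on polynomials. Summing over all caps and residues, the total time is $2^{\bigo(h+\log^2N)}=2^{\bigo(\sqrt{Nt})}$.
\end{proof}

We can now prove the main result of this section. Give the edges of $G$ weights from a commutative semiring, and let the weight of a plan be the product of the weights of its cut edges.

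\begin{theorem}
\label{thm:upper}
The total weight of all plans of a planar graph can be computed deterministically in $2^{\bigo(\sqrt{n\log U})}$ time. Within the same bound one can count the plans, count them by the number of cut edges, and find a plan of minimum cut cost for edge costs with polynomially many bits. In the same expected time one can sample a uniformly random plan, optionally with a prescribed number of cut edges.
\end{theorem}

\begin{proof}
We treat all $k$ at once, marking each district with a formal variable $\xi$. The resulting polynomial is multiplicative over connected components, so assume that $G$ is connected and $n\ge2$. We may also assume that no population exceeds $U$.

Order the vertices by Theorem~\ref{thm:wcol} with $r=U$, and let $\mathcal L(v)$ be the set of $\bigo(U^3)$ vertices $u$ associated there with $v$. No member of $\mathcal L(v)$ is larger than $v$. A district has at most $U$ vertices, so its smallest vertex belongs to $\mathcal L(v)$ for every $v$ in the district.

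Replace every vertex $v$ by a path of \emph{copies} $v_1,\dots,v_{\deg v}$, whose edges we call \emph{links}. Attach the original edges at $v$ to these copies, one to each, in their cyclic order. Give $v_1$ the population $p(v)$ and the other copies population $0$. The resulting graph $H$ is planar, has maximum degree at most $3$, and has $N$ nodes, where $n\le N<6n$. Let $b=\lceil\log_2U\rceil$. If $6b>N$, we try all sets of cut edges, which takes $2^{\bigo(n)}b^{\bigo(1)}$ time and is within the bound. So assume that $6b\le N$.

\paragraph{Certificates.}
A \emph{certificate} gives every copy $x$ of a vertex $v$ a \emph{name} $\nu(x)\in\mathcal L(v)$, numbers $\delta(x),\pi(x)\in\{0,\dots,U\}$, and at most one neighbor as its parent. It must satisfy the following conditions.
\begin{enumerate}
\item[(C1)] If $x$ has no parent, then $x$ is the first copy of $\nu(x)$, $\delta(x)=0$ and $\pi(x)\ge L$. If $x$ has parent $y$, then $\nu(x)=\nu(y)$. In that case $\delta(x)=\delta(y)$ if $xy$ is a link, and $\delta(x)=\delta(y)+1$ otherwise.
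\item[(C2)] On every link, exactly one end is the parent of the other.
\item[(C3)] $\pi(x)$ is the population of $x$ plus the sum of $\pi$ over its children.
\item[(C4)] If an original edge joins $x=v_j$ to $y$ and $\nu(x)=\nu(y)$, then $\delta(x)\le\delta(y)+1$. If equality holds, the parent of $x$ is $y$ or $v_{j-1}$.
\end{enumerate}
Certificates are in bijection with plans having any number of districts. Given a plan, name every district after its smallest vertex, and let $\delta$ be the distance from that vertex inside the district. For every other vertex $v$, take the first edge at $v$ that leads to a vertex of the district with smaller $\delta$. These edges and all links form a tree in each district. Rooting it at the first copy of the name, and letting $\pi$ be the subtree populations, gives a certificate.

Conversely, consider a certificate. By (C1), a cycle of parent pointers could use only links, and (C2) excludes this. So the pointers form a forest containing all links, and different trees have different names. By (C1) and (C3), the trees define a plan. The name of a district belongs to it and lies in $\mathcal L(v)$ for each of its vertices $v$, so it is the smallest one. The number $\delta$ is the depth in a spanning tree of the district. By (C4) it is at most the distance from the name, so it equals this distance. For each $v$, exactly one copy does not have another copy of $v$ as its parent. The copies before it point forward and those after it point backward. By (C4), no earlier copy has an edge to a vertex of the district with smaller $\delta$. Thus the certificate is the one constructed above from its plan.

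\paragraph{Tiles.}
We cut the forest of a certificate into blocks, by bottom-up clustering in the manner of~\cite{F}. Define $\omega(x)$ as $1$ plus the contributions of the children of $x$. A child $y$ contributes $\omega(y)$ if $\omega(y)<2b$. Otherwise it contributes $b$, and we \emph{break} the edge from $y$ to $x$. The \emph{blocks} are the components that remain after deleting the broken edges. A broken edge is an \emph{exit} of the block containing its upper end. The cost of a block is the value of $\omega$ at its top node, which is its number of nodes plus $b$ times its number of exits. This is at most $6b$. If there are $e$ broken edges, the total cost is $N+be$. Below each broken edge lies a block of cost at least $2b$, so $2be\le N+be$. Hence the total cost is at most $2N$.

A tile is a candidate for a block. It consists of a node set $B$, the parents and the values $\nu,\delta,\pi$ on $B$, and declarations about the edges $xy$ with $x\in B$ and $y\notin B$. Such an edge may be declared cut. It may instead be declared an exit, meaning that $y$ is a child of $x$, and then a value $\pi(y)\in\{0,\dots,U\}$ is declared too. We require that:
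\begin{itemize}
\item the parent pointers make $B$ a tree with a single top node;
\item all instances of (C1)--(C4) that involve only these data hold;
\item $\omega$, computed with each exit contributing $b$, is less than $2b$ at all nodes except possibly the top, and is at least $2b$ at the top if the top has a parent.
\end{itemize}
The cost of the tile is $\omega$ at its top. Two adjacent tiles are compatible if (C1), (C2) and (C4) hold on all edges between them and the declarations about these edges are correct. That is, an edge is declared cut exactly when the names at its ends differ. It is declared an exit exactly when the outer end is a child of the inner end, and then with the true value of $\pi$.

The blocks of a certificate form a tiling. Conversely, the data of a tiling form a certificate. By induction from the leaves, the values of $\omega$ computed in the tiles are the true ones, so the tiles are exactly its blocks. Tilings are therefore in bijection with plans. To preserve weights, assign each edge to one of its ends. The weight of a tile is the product of the weights of its declared cut edges assigned to its nodes, times $\xi$ if its top has no parent.

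We count the tiles of cost $c$ that contain a given node. As degrees are bounded, the set $B$, the parents, and the sets of exits and cut edges can be chosen in $2^{\bigo(c)}$ ways. If there is no exit and the top has no parent, then (C1) and (C3) determine everything else. Otherwise $c\ge b$, and everything else is determined by $\nu$ and $\delta$ at the top and by at most six exit values. These have $U^{\bigo(1)}=2^{\bigo(c)}$ choices. So Lemma~\ref{lem:tilings} applies with $t=6b$, and gives the claimed time.

For counting, take all weights equal to $1$, or equal to a formal variable to track the number of cut edges. For optimization, use the $(\min,+)$ semiring. All numbers that arise have polynomially many bits. We can force any edges to be cut or uncut by discarding the tiles that disagree, and a plan is determined by its cut edges. Deciding the edges one at a time, we therefore construct an optimal plan, or sample a plan with the correct conditional probabilities, in $\bigo(n)$ runs.
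\end{proof}

Zero populations can be handled by replacing $p$, $L$ and $U$ with $(n+1)p+1$, $(n+1)L$ and $(n+1)U+n$. The running time then becomes $2^{\bigo(\sqrt{n\log(nU)})}$.

\section{Matching lower bound}

ETH and the sparsification lemma~\cite{IPZ} imply that 3-SAT with $M$ clauses cannot be solved in $2^{o(M)}$ time. The usual planar reductions produce $\Theta(M^2)$ vertices, because $\Theta(M)$ variables must cross $\Theta(M)$ clauses. We save a factor of $\log U$ by letting one row of districts check $\log U$ constraints at once, packed into the digits of a population as in the classical reduction to Subset Sum.

The layered graph with heavy end vertices comes from the W[1]-hardness proof of Cohen-Addad, Klein and Marx~\cite{CKM}, as does the idea of simulating populations by pendant vertices. There, a column of the graph assigns one item to a bin. Here it carries one bit to all rows, and every row reads this bit with its own coefficient. We also split the rows into segments to keep $U$ small.

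\begin{theorem}
\label{thm:lower}
Fix a rational $\varepsilon\in[0,1/5]$. Given a 3-CNF formula with $M$ clauses and an integer $1\le g\le M$, we can construct in polynomial time a planar instance that has a plan if and only if the formula is satisfiable. It has $n=\Theta(M^2/g)$ vertices and maximum degree at most $5$, and $U=\Theta(6^g)$. The bounds $L$ and $U$ are $1-\varepsilon$ and $1+\varepsilon$ times the average district population. If $g\le\log_6M$, all populations can be made equal to $1$.
\end{theorem}

\begin{proof}
Write $\varepsilon=u/v$ with integers $u\ge0$ and $v\ge1$, and put $B=(u+v)6^g$, $U=30B$ and $L=30(v-u)6^g$. Then $L/U=(1-\varepsilon)/(1+\varepsilon)$ and $L\ge20B$.

\paragraph{Equations.}
Introduce a $0/1$ unknown for every literal. For a clause with $s\le3$ literals, introduce $s-1$ slack unknowns and require that the literals and the slacks sum to $s$. Give every slack a complementary unknown, and require that every complementary pair sums to $1$. This system is solvable if and only if the formula is satisfiable. Adding dummy pairs, we may assume that the number $m$ of unknowns is $\Theta(M)$. Let $\ell=\min\{B,m\}$, which is even, and add further pairs so that $\ell$ divides $m$. This at most doubles $m$. Number the unknowns $x_1,\dots,x_m$ with the pairs consecutive, and split the indices into $Q=m/\ell$ intervals $J_1,\dots,J_Q$ of length $\ell$. Every solution has exactly $\ell/2$ ones in each interval.

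There are $\Theta(m)$ equations. Combine them in groups of at most $g$, with multipliers $1,6,\dots,6^{g-1}$. Each left-hand side is a sum of at most five unknowns, so no carries occur and the solutions do not change. We obtain equations
\[
\sum_j a_{ij}x_j=b_i\quad(2\le i\le r-2),\qquad\text{with } 0\le b_i\le A_i:=\sum_ja_{ij}<B,
\]
where $r=\Theta(m/g)$. Put $a_{ij}=b_i=A_i=0$ for $i\in\{0,1,r-1,r\}$.

\paragraph{The graph.}
For every $q\le Q$ we build a \emph{segment}. It has \emph{hubs} $h^q_{i,j}$ for $1\le i\le r$ and $(q-1)\ell\le j\le q\ell$. The $r$ hubs with the same $j$ form a \emph{layer}. The hubs of the first layer are the \emph{left anchors}, and those of the last layer are the \emph{right anchors}. For $j\in J_q$ and $0\le i\le r$, add a vertex $c_{i,j}$ adjacent to those of $h^q_{i,j-1}$, $h^q_{i,j}$, $h^q_{i+1,j-1}$, $h^q_{i+1,j}$ that exist. A segment is thus a part of the square grid turned by $45$ degrees. For $q<Q$, join the $i$-th right anchor of segment $q$ to the $i$-th left anchor of segment $q+1$ by a path with $2B$ inner vertices, called a \emph{connector}. The graph is planar. It has $\Theta(rm)$ vertices, since $\ell=B$ whenever connectors exist.

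For $1\le i\le r$ define
\[
e_i=\begin{cases}5\ell/2-1&\text{if } i\in\{1,r\},\\ 2\ell-1&\text{otherwise,}\end{cases}
\qquad E_i=b_i+A_{i-1}-b_{i-1},\qquad
I_{i,q}=\begin{cases}e_i+2B&\text{if }q<Q,\\ e_i+E_i&\text{if }q=Q.\end{cases}
\]
Then $0\le E_i<2B$ and $0\le I_{i,q}<5B$. Every left anchor has population $16B$. The $i$-th right anchor of segment $q$ has population $14B-I_{i,q}>9B$. The vertex $c_{i,j}$ has population $1+a_{ij}$, and all other vertices have population $1$. The vertices other than anchors have total population
\[
rQ(\ell-1)+(r+1)m+\sum_iA_i+2Br(Q-1)=\sum_{i,q}I_{i,q}.
\]
So the whole graph has population $KU$, where $K=rQ$. We first show that it splits into $K$ connected districts of population exactly $U$ if and only if the equations are solvable.

\paragraph{From a solution to a partition.}
Let $x$ be a solution. District $(i,q)$ receives all hubs $h^q_{i,j}$. For $j\in J_q$ and $1\le i<r$, give $c_{i,j}$ to district $(i,q)$ if $x_j=1$, and to district $(i+1,q)$ otherwise. Give $c_{0,j}$ to $(1,q)$ and $c_{r,j}$ to $(r,q)$. Put
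\[
P_{i,q}=\sum_{j\le q\ell}\bigl(a_{ij}x_j+a_{i-1,j}(1-x_j)\bigr),
\]
so that $0=P_{i,0}\le\dots\le P_{i,Q}=E_i<2B$. Of the inner vertices of the connector between $(i,q)$ and $(i,q+1)$, give the first $2B-P_{i,q}$ to the former district and the rest to the latter. All districts are connected. Apart from anchors and connectors, district $(i,q)$ has population $e_i+P_{i,q}-P_{i,q-1}$. Adding the connector vertices gives $I_{i,q}$, and adding the anchors gives $U$.

\paragraph{From a partition to a solution.}
Consider a partition into $K$ connected districts of population $U$. No district contains two left anchors, so each contains exactly one. No district contains a left anchor and two right anchors, as $16B+18B>U$. So each also contains exactly one right anchor.

We show by induction on $q$ that the district of the $i$-th left anchor of segment $q$ contains all hubs $h^q_{i,j}$. The right anchors of earlier segments are already taken. Hence each of the $r$ districts with a left anchor in segment $q$ has its right anchor in segment $q$ or later, and must meet every layer of segment $q$. A layer has $r$ hubs, so each of these districts has exactly one hub in it. To connect its hubs in layers $j-1$ and $j$, a district must contain a common neighbor of them. The passage from layer $j-1$ to layer $j$ is therefore a permutation of the row indices that moves each index by at most $1$. If it is not the identity, it swaps some $i$ and $i+1$. Both districts would then need $c_{i,j}$, which is impossible. This completes the induction.

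Let \emph{row} $i$ be the union of the $Q$ districts containing the hubs $h^q_{i,j}$. Every district contains an anchor, so row $i$ includes the connectors between its districts, and $c_{i,j}$ belongs to row $i$ or row $i+1$. Put $y_{ij}=1$ in the first case and $y_{ij}=0$ in the second, so that $y_{0j}=0$. To be connected, a district of row $i$ must contain $c_{i-1,j}$ or $c_{i,j}$ for each $j$ in its segment. Thus
\begin{equation}
\label{eq:monotone}
y_{i-1,j}\le y_{ij}\qquad\text{for all }1\le i\le r\text{ and all }j.
\end{equation}
Let $Y_i=\sum_j(1+a_{ij})y_{ij}$. Row $i$ has population $QU$. Subtracting its hubs and connectors, we get
\[
Y_i+(m+A_{i-1}-Y_{i-1})=Q(e_i-\ell+1)+E_i.
\]
For $i=1$ this says $Y_1=m/2$. For $2\le i\le r-1$ it says $Y_i-b_i=Y_{i-1}-b_{i-1}$. Hence $Y_i=m/2+b_i$ for $1\le i\le r-1$, and in particular $\sum_jy_{1j}=\sum_jy_{r-1,j}=m/2$. By~\eqref{eq:monotone}, the vectors $(y_{ij})_j$ for $1\le i\le r-1$ are then all equal to one vector $x$ with $m/2$ ones. The identity $Y_i=m/2+b_i$ becomes $\sum_ja_{ij}x_j=b_i$, so $x$ is a solution.

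\paragraph{Tolerance and unit populations.}
Attach a new leaf of population $L$ to every left anchor, and set $k=2K$. The average district population is now $(L+U)/2$, as required. Since $L+16B>U$, every new leaf is a district by itself in any plan. The other $K$ districts have total population $KU$, so each has population exactly $U$. Thus a plan exists if and only if the formula is satisfiable.

Finally, suppose that $g\le\log_6M$. Then $B=\bigo(\ell)$, so the total population is $\bigo(rQB)=\bigo(rm)$. Give each vertex $z$ population $1$, and attach to it a pendant path with $p(z)-1$ vertices of population $1$. Each such path has fewer than $L$ vertices and cannot contain a district, so it lies in the district of $z$. The plans are therefore unchanged. The graph still has $\Theta(rm)=\Theta(M^2/g)$ vertices, and its degrees are at most $5$.
\end{proof}

The instances of Theorem~\ref{thm:lower} satisfy $\sqrt{n\log U}=\Theta(M)$. As $g$ ranges from $1$ to $M$, the value of $\log U$ ranges from $\Theta(1)$ to $\Theta(n)$. Under ETH, the exponent in Theorem~\ref{thm:upper} is thus optimal up to a constant factor throughout this range. Taking $\varepsilon=0$ and $g=\lfloor\log_6M\rfloor$ settles the unweighted problem.

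\begin{corollary}
The partitions of an $n$-vertex planar graph into $k$ connected parts of equal size can be counted in $2^{\bigo(\sqrt{n\log n})}$ time. Unless ETH fails, their existence cannot be decided in $2^{o(\sqrt{n\log n})}$ time, even for maximum degree $5$.
\end{corollary}

\end{document}
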